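\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title[A short proof of positivity of simplicial volume]{A short proof of positivity of simplicial volume under a Ricci-type curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

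\begin{abstract}
Connell and Wang proved that the simplicial volume of a closed nonpositively curved $n$-manifold is positive if its $(\floor{n/4}+1)$-Ricci curvature is negative. We give an elementary proof, in which simplices are straightened by minimizing weighted sums of smoothed distances to their vertices. The same argument shows that negative $\ceil{n/3}$-Ricci curvature at a single point is enough.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{simplicial volume} of a closed, connected, oriented $n$-manifold $M$ goes back to Gromov \cite{Gro82} and Thurston \cite{Thu77}. It is the $\ell^1$-seminorm of the real fundamental class,
\[
\norm{M}=\inf\Big\{\sum_j|a_j| \;:\; \sum_j a_j\tau_j \text{ is a real singular cycle representing } [M]\Big\}.
\]
This homotopy invariant gives lower bounds for the minimal volume and the minimal entropy of $M$, so it is useful to know when it is positive.

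It vanishes if $\pi_1(M)$ is amenable \cite{Gro82}. It is positive for negatively curved manifolds \cite{Gro82,Thu77,IY82} and for locally symmetric spaces of noncompact type \cite{LS06,Buc07}. Nonpositive curvature allows both behaviors, and the following statement, attributed to Gromov, predicts a sufficient condition for positivity.

\begin{conj}
If the sectional curvature of a closed manifold $M$ is nonpositive and its Ricci curvature is negative, then $\norm{M}>0$.
\end{conj}

This is known in dimensions three \cite{CW20} and four \cite{KW25}. In general dimension, Connell and Wang \cite{CW19} proved it under a stronger hypothesis, which we now recall. On a nonpositively curved manifold put
\[
Q(u,v)=-\langle R(u,v)v,u\rangle=-\sec(u,v)\,|u\wedge v|^2\geq 0 .
\]
Then $Q(u,v)=Q(v,u)$, and $Q$ is a quadratic form in each variable.

\begin{defn}
For a unit vector $v\in T_xM$, let $0=\mu_1(v)\leq\dots\leq\mu_n(v)$ be the eigenvalues of $Q(\cdot,v)$ on $T_xM$. The \emph{$j$-Ricci curvature} is
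\[
\Ric_j(v)=-\big(\mu_1(v)+\dots+\mu_j(v)\big),
\]
that is, the largest trace of $-Q(\cdot,v)$ on a $j$-dimensional subspace of $T_xM$. We say that $\Ric_j<0$ \emph{at $x$} if $\Ric_j(v)<0$, or equivalently $\mu_j(v)>0$, for every unit $v\in T_xM$. We write $\Ric_j<0$ if this holds at every point.
\end{defn}

Thus $\Ric_1$ is always zero, $\Ric_2<0$ means negative sectional curvature, and $\Ric_n$ is the Ricci curvature. Our purpose is to give a short proof of the main theorem of \cite{CW19}.

\begin{thm}[Connell--Wang]\label{thm:main}
If a closed oriented $n$-manifold $M$ carries a nonpositively curved metric with $\Ric_{\floor{n/4}+1}<0$, then $\norm{M}>0$.
\end{thm}

In \cite[Theorem 1.9]{CW20} the same authors showed that the hypothesis is needed at only one point. Our proof gives this as well, and with no further work it replaces $n/4$ by $n/3$.

\begin{thm}\label{thm:third}
If a closed oriented $n$-manifold $M$ carries a nonpositively curved metric with $\Ric_{\ceil{n/3}}<0$ at some point, then $\norm{M}>0$.
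\end{thm}

We always have $\floor{n/4}+1\leq\ceil{n/3}$, with strict inequality for $n=7,10,11$ and all $n\geq13$. To our knowledge Theorem \ref{thm:third} is new in these dimensions. The estimate behind it also applies below the top degree, where it improves the range $p\geq4k$ of \cite[Theorem 2]{CW19}.

\begin{thm}\label{thm:bounded}
Let $M$ be a closed oriented nonpositively curved manifold with $\Ric_{k+1}<0$. Then the comparison map $H^p_b(M;\R)\to H^p(M;\R)$ is onto for every $p>3k$.
\end{thm}

\begin{remark}
The proofs in \cite{CW19,CW20} use the barycentric straightening of Lafont and Schmidt \cite{LS06}, which builds on \cite{BCG95,CF03}. Each vertex of a simplex is replaced by a Patterson--Sullivan measure at infinity. This requires Knieper's theory of these measures on rank one manifolds \cite{Kni97}, a proof that $M$ has rank one, a proof that the barycenters exist, and estimates for Busemann functions and stable Jacobi fields. In \cite{CW20} the second of these steps uses the rank rigidity theorem, and the third uses the ergodic theory of the geodesic flow.

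We replace the measure attached to a vertex $y$ by the single function $\sqrt{1+d(\cdot,y)^2}$, and none of these steps is needed. The Jacobian of a simplex becomes a wedge product of $p$ vectors divided by $p$ eigenvalues, and we bound it by expanding the wedge product. The only Riemannian tools are Hessian comparison and the Riccati equation.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Centers of mass of points in a manifold are classical \cite{Kar77}, and simplices built from squared distances are studied in \cite{DVW15}. Sambusetti \cite{Sam99} and Song \cite{Son22} used barycenter maps that avoid the boundary at infinity, the latter with smoothed distance functions. From \cite{CW19} we keep the idea of bounding a Hessian below by a power of the curvature and then using the symmetry of $Q$ to compensate for small eigenvalues. That paper also points out that a better power would allow a condition closer to $n/3$. Localizing with a bump form is taken from \cite{CW20}.
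\end{remark}

Section \ref{sec:method} recalls Thurston's straightening argument. Section \ref{sec:bary} introduces the barycenters and the simplices they define. The Jacobian is bounded in Section \ref{sec:jac}, which ends with the proof of Theorems \ref{thm:main} and \ref{thm:third}. Section \ref{sec:apps} contains Theorem \ref{thm:bounded} and an entropy inequality.

\section{The straightening method}\label{sec:method}

From now on $M$ is a closed, connected, oriented $n$-manifold with a smooth nonpositively curved metric $g$, and $\pi\colon X\to M$ is its universal cover. We write
\[
\Delta^p=\Big\{(t_0,\dots,t_p): t_i\geq0,\ \sum_i t_i=1\Big\}
\]
and use $t_1,\dots,t_p$ as coordinates on it.

\begin{defn}
A \emph{straightening} assigns to each $p\geq0$ and each tuple $Y=(y_0,\dots,y_p)\in X^{p+1}$ a smooth map $\sigma_Y\colon\Delta^p\to X$ such that
\begin{enumerate}
\item $\sigma_{\alpha Y}=\alpha\circ\sigma_Y$ for every deck transformation $\alpha$;
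\item the $i$-th face of $\sigma_Y$ is the simplex assigned to $Y$ with $y_i$ omitted.
\end{enumerate}
\end{defn}

\begin{lem}[Thurston \cite{Thu77}]\label{lem:thurston}
Fix a straightening. Let $\omega$ be a closed $p$-form on $M$ with $\big|\int_{\sigma_Y}\pi^*\omega\big|\leq B$ for all $Y\in X^{p+1}$. Then the class of $\omega$ is represented by a singular cocycle bounded by $B$. In particular, if $p=n$ then $\big|\int_M\omega\big|\leq B\norm{M}$.
\end{lem}

\begin{proof}
Lift a singular simplex $\tau$ of $M$ to a simplex $\tilde\tau$ of $X$ with vertices $Y$, and put $\st(\tau)=\pi\circ\sigma_Y$. By (1) and (2), $\st$ is a well-defined chain map. The geodesic homotopies from $\tilde\tau(t)$ to $\sigma_Y(t)$ are equivariant and compatible with faces, so the prism construction makes $\st$ chain homotopic to the identity.

By Stokes' theorem $\tau\mapsto\int_{\st(\tau)}\omega$ is a cocycle, and it is bounded by $B$. Its value on a cycle $z$ is the period of $\omega$ over $[\st(z)]=[z]$, so it represents the class of $\omega$. For the last claim, evaluate it on fundamental cycles.
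\end{proof}

\section{Distance functions and barycentric straightening}\label{sec:bary}

Choose $\kappa>0$ with $\sec\geq-\kappa^2$. Fix $y\in X$ and let $r=d(\cdot,y)$. We use three textbook facts (see \cite{Pet16}). The function $r^2$ is smooth on $X$. Away from $y$, Hessian comparison gives
\begin{equation}\label{eq:comparison}
r^{-1}(g-dr^2)\leq\Hess r\leq\kappa\coth(\kappa r)\,(g-dr^2).
\end{equation}
Along a unit speed geodesic $\gamma$ issuing from $y$, the symmetric operator $S=\nabla\nabla r$ satisfies the Riccati equation
\begin{equation}\label{eq:riccati}
S'+S^2+R(\cdot,\gamma')\gamma'=0 .
\end{equation}

Let $\nu_y(x)=\nabla r(x)$ for $x\neq y$, and let $\nu_y(y)$ be any unit vector at $y$. The function
\[
f_y=\sqrt{1+r^2}
\]
is smooth and proper. By \eqref{eq:comparison},
\begin{equation}\label{eq:f}
\nabla f_y=\frac{r}{f_y}\,\nu_y,\qquad
\Hess f_y=\frac{dr^2}{f_y^{3}}+\frac{r}{f_y}\Hess r\geq\frac{g}{f_y^{3}},
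\end{equation}
and the lower bound extends to $y$ by continuity.

Given $Y=(y_0,\dots,y_p)$ and $t\in\Delta^p$, the function $\sum_i t_if_{y_i}$ is therefore positive and proper, with positive definite Hessian. It has exactly one critical point, its minimum, and we define
\[
\sigma_Y(t)=\text{the point where }\sum_{i=0}^p t_if_{y_i}\text{ is smallest.}
\]
The implicit function theorem shows that $\sigma_Y$ is smooth on the closed simplex. Properties (1) and (2) are immediate, so this is a straightening.

Suppose $1\leq p\leq n$. At the point $x=\sigma_Y(t)$ write
\[
v_i=\nabla f_{y_i},\qquad A_i=\Hess f_{y_i},\qquad K=\sum_i t_iA_i ,
\]
and let $0<\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $K$. Differentiating the equation $\sum_i t_i\nabla f_{y_i}(\sigma_Y(t))=0$ with respect to $t_j$ gives $K(\partial_j\sigma_Y)=v_0-v_j$. Since $K^{-1}$ acts on $p$-vectors with norm $(\lambda_1\cdots\lambda_p)^{-1}$, we get
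\begin{equation}\label{eq:jac}
\Jac\sigma_Y(t):=|\partial_1\sigma_Y\wedge\dots\wedge\partial_p\sigma_Y|
\leq\frac{|(v_1-v_0)\wedge\dots\wedge(v_p-v_0)|}{\lambda_1\cdots\lambda_p}.
\end{equation}

\section{Bounding the Jacobian}\label{sec:jac}

Below, $C$ and $c$ denote positive constants that may change from line to line. They never depend on the points, vectors or weights under consideration.

We first show that the Hessian of $f_y$ can be small only in directions that span an almost flat plane with $\nu_y$. No Ricci hypothesis is needed here. For Busemann functions and $\theta=1/3$, the corresponding estimate is \cite[Theorem 5]{CW19}.

\begin{lem}\label{lem:hess}
For each $0<\theta<1/2$ there is a constant $C$ such that, for all $x,y\in X$ and all unit vectors $u\in T_xX$,
\[
Q(u,\nu_y(x))\leq C\,\big(\Hess f_y(u,u)\big)^{2\theta}.
\]
\end{lem}

\begin{proof}
Put $a=\Hess f_y(u,u)$ and $\ell=d(x,y)$. Since $Q\leq\kappa^2$ on unit vectors, we may assume $a<1/27$. Then $f_y(x)>3$ by \eqref{eq:f}, so $\ell>2$ and $\ell/f_y(x)>1/2$.

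Let $\gamma\colon[0,\ell]\to X$ be the geodesic from $y$ to $x$, and let $U$ be the parallel field along $\gamma$ with $U(\ell)=u$. Set
\[
\rho(s)=Q(U,\gamma')\geq0,\qquad b(s)=\langle SU,U\rangle\geq0 .
\]
We must bound $\rho(\ell)$, and \eqref{eq:f} gives $b(\ell)\leq2a$. For $s\geq1$ we have $0\leq S\leq\Lambda:=\kappa\coth\kappa$ by \eqref{eq:comparison}, so \eqref{eq:riccati} gives
\[
b'=\rho-|SU|^2\geq\rho-\Lambda b .
\]
Integrating $(e^{\Lambda s}b)'\geq e^{\Lambda s}\rho$ over $[\ell-1,\ell]$, we obtain
\begin{equation}\label{eq:average}
\int_{\ell-1}^{\ell}\rho\leq e^{\Lambda}b(\ell)\leq Ca .
\end{equation}

We pass from the integral to the endpoint value by the usual interpolation argument. Fix an integer $m$ with $m/(m+1)\geq2\theta$. Since $U$ and $\gamma'$ are parallel, $|\rho^{(m)}|\leq\max_M|\nabla^mR|$. Let $\varepsilon=a^{1/(m+1)}<1$ and $I=[\ell-\varepsilon,\ell]$. The Taylor polynomial $P$ of $\rho$ at $\ell$ of degree $m-1$ satisfies $|\rho-P|\leq C\varepsilon^m$ on $I$. All norms on the polynomials of degree less than $m$ are equivalent, so rescaling $I$ to unit length gives
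\begin{equation}\label{eq:interp}
\rho(\ell)=P(\ell)\leq\frac{C}{\varepsilon}\int_I|P|\leq C\Big(\frac1\varepsilon\int_I\rho+\varepsilon^m\Big).
\end{equation}
By \eqref{eq:average} the right side is at most $Ca^{m/(m+1)}\leq Ca^{2\theta}$.
\end{proof}

\begin{thm}\label{thm:jac}
Let $k\geq1$ and $3k<p\leq n$, and put $\theta=k/(p-k)<1/2$. Let $Z\subset M$ be a compact set at each point of which $\Ric_{k+1}<0$. Then there is a constant $C$ such that
\[
\Jac\sigma_Y(t)\leq C\,(t_0t_1\cdots t_p)^{-\theta}
\]
for all $Y\in X^{p+1}$ and all interior points $t\in\Delta^p$ with $\pi(\sigma_Y(t))\in Z$.
\end{thm}

\begin{proof}
We work at $x=\sigma_Y(t)$ with the notation of \eqref{eq:jac}, and write $\nu_i=\nu_{y_i}(x)$. By compactness, $\mu_{k+1}\geq c$ on all unit vectors over $Z$. For a unit vector $w\in T_xX$, let $E_w$ be a $k$-dimensional subspace spanned by eigenvectors of $Q(\cdot,w)$ for the eigenvalues $\mu_1(w),\dots,\mu_k(w)$. Then $Q(\cdot,w)\geq c\,\dist(\cdot,E_w)^2$. Because $Q(u,\nu_i)=Q(\nu_i,u)$, Lemma \ref{lem:hess} yields two inequalities for every unit vector $u\in T_xX$:
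\begin{equation}\label{eq:two}
\dist(u,E_{\nu_i})\leq C\,A_i(u,u)^{\theta},\qquad
\dist(\nu_i,E_u)\leq C\,A_i(u,u)^{\theta}.
\end{equation}
The first controls the denominator of \eqref{eq:jac}, and the second controls the numerator.

\emph{The denominator.} Choose $i$ with $t_i\geq1/(p+1)$. If $u$ is a unit vector orthogonal to $E_{\nu_i}$, the first inequality gives $K(u,u)\geq t_iA_i(u,u)\geq c$. As $E_{\nu_i}^\perp$ has codimension $k$, the min-max principle gives $\lambda_{k+1}\geq c$. Hence
\begin{equation}\label{eq:den}
\lambda_1\cdots\lambda_p\geq c\,\lambda_1^k .
\end{equation}

\emph{The numerator.} Now let $u$ be a unit eigenvector of $K$ for $\lambda_1$. Then $A_i(u,u)\leq\lambda_1/t_i$ for every $i$. Split $v_i=v_i'+v_i''$ with $v_i'\in E_u$ and $v_i''\perp E_u$. By \eqref{eq:f} we have $v_i=|v_i|\nu_i$ with $|v_i|\leq1$. So both components have length at most $1$, and the second inequality gives
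\begin{equation}\label{eq:small}
|v_i''|\leq C\,(\lambda_1/t_i)^{\theta}.
\end{equation}
Substitute these splittings into
\[
(v_1-v_0)\wedge\dots\wedge(v_p-v_0)=\sum_{j=0}^p(-1)^j\,v_0\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_p
\]
and expand. Since $\dim E_u=k$, a nonzero term has at most $k$ factors $v_i'$. It therefore has at least $p-k$ factors $v_i''$, with distinct indices. Bound $p-k$ of these by \eqref{eq:small}, and bound all other factors by $1$. Using $t_i\leq1$ and $\theta(p-k)=k$, we find
\begin{equation}\label{eq:num}
|(v_1-v_0)\wedge\dots\wedge(v_p-v_0)|\leq C\,\lambda_1^{k}\,(t_0\cdots t_p)^{-\theta}.
\end{equation}
Dividing \eqref{eq:num} by \eqref{eq:den} proves the theorem.
\end{proof}

The Dirichlet integral $\int_{\Delta^p}(t_0\cdots t_p)^{-\theta}\,dt$ is finite because $\theta<1$. Consequently, in the setting of Theorem \ref{thm:jac}, every $p$-form $\omega$ on $M$ supported in $Z$ satisfies
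\begin{equation}\label{eq:bounded}
\Big|\int_{\sigma_Y}\pi^*\omega\Big|\leq C\max_M|\omega|\qquad\text{for all }Y\in X^{p+1}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:third}]
Take $k=\floor{n/4}$ for the first theorem and $k=\ceil{n/3}-1$ for the second. In both cases $3k<n$ and $\Ric_{k+1}<0$ at some point, which forces $k\geq1$. By continuity $\Ric_{k+1}<0$ on a small closed ball $Z$ around that point. Choose an $n$-form $\omega$ supported in $Z$ with $\int_M\omega=1$. By \eqref{eq:bounded} with $p=n$ and Lemma \ref{lem:thurston}, we have $1\leq B\norm{M}$ for a finite constant $B$. Hence $\norm{M}>0$.
\end{proof}

\begin{remark}
For Theorem \ref{thm:main} we have $\theta\leq1/3$, so $m=2$ suffices in Lemma \ref{lem:hess}. In that case \eqref{eq:interp} is just the error bound for the trapezoid rule,
\[
\int_I\rho\geq\frac{\varepsilon}{2}\,\rho(\ell)-\frac{\varepsilon^3}{12}\max_I|\rho''| .
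\]
Thus, as in \cite{CW19}, the resulting lower bound for $\norm{M}$ involves at most two derivatives of the curvature.
\end{remark}

\section{Applications}\label{sec:apps}

\subsection{Bounded cohomology}
The image of the comparison map consists of the classes that have a bounded singular representative.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
The hypothesis forces $k\geq1$, and we may assume $p\leq n$. Represent a class in $H^p(M;\R)$ by a closed form $\omega$. By \eqref{eq:bounded} with $Z=M$ and Lemma \ref{lem:thurston}, the class has a bounded representative.
\end{proof}

\subsection{Volume entropy}
Let $h(N)$ be the exponential growth rate of the volume of balls in the universal cover of a closed Riemannian manifold $N$. We use two results of Gromov \cite{Gro82}, valid for every closed oriented Riemannian $n$-manifold $N$. First, $h(N)^n\Vol(N)\geq c_n\norm{N}$, where $c_n>0$ depends only on $n$. Second, $\norm{N}/\Vol(N)$ depends only on the Riemannian universal cover of $N$. Together with Theorem \ref{thm:third}, they give \cite[Theorem 3]{CW19} under the weaker hypothesis.

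\begin{cor}
Let $M$ be as in Theorem \ref{thm:third}. There is a scale-invariant constant $C>0$, depending only on the metric of $X$, such that
\[
h(N)^n\Vol(N)\geq C\,|\deg\phi|\,h(M)^n\Vol(M)
\]
for every continuous map $\phi\colon N\to M$ from a closed oriented Riemannian $n$-manifold.
\end{cor}

\begin{proof}
Pushing fundamental cycles forward gives $\norm{N}\geq|\deg\phi|\,\norm{M}$, so $h(N)^n\Vol(N)\geq c_n|\deg\phi|\,\norm{M}$. Taking $\phi$ to be the identity shows $h(M)>0$. The constant $C=c_n\norm{M}/\big(h(M)^n\Vol(M)\big)$ has the required properties.
\end{proof}

\end{document}
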